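\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathfrak{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title{Nonlocal problems with local boundary conditions:\\
a short proof of Green's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Green's identity of Scott and Du for nonlinear
nonlocal operators whose range of interaction vanishes at the boundary of a
Lipschitz domain. We write the operator as an average of divergences of bounded
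vector fields. One elementary integral gives the boundary values of these
fields for every rate of localization, and the identity follows from the
divergence theorem. The same argument bounds the truncated operators in the
dual of the energy space, and shows that no exceptional set has to be removed
from the domain.
\end{abstract}

\section{Introduction}

Nonlocal operators on a bounded domain $\Omega\subset\R^d$ of the form
\[
 \cL u(x)=\int_\Omega\big(\gamma(x,y)+\gamma(y,x)\big)\,
 \Phi_p'\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\dd y
\]
can be equipped with classical boundary conditions if the support of
$\gamma(x,\cdot)$ shrinks to a point as $x$ approaches $\pO$; see
\cite{TD,SD1}. The strong and weak forms of the resulting problems are linked
by a Green's identity whose boundary term is an ordinary surface integral.
Scott and Du proved such an identity for linear operators on $C^2$ domains in
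\cite{SD0}, and for nonlinear operators on Lipschitz domains in
\cite[Theorem~1.1]{SD2}. The latter has since been used in numerical analysis
\cite{CLQ,HST}. In this work we give a simpler proof of it.

\subsection{Nonlocal function spaces}

Let $\Omega\subset\R^d$, $d\ge1$, be a bounded Lipschitz domain with outward
unit normal $\nu$ and surface measure $\sigma$, and write
$d_{\pO}=\operatorname{dist}(\cdot,\pO)$. Fix $p\geq2$ and $\beta\in[0,d+p)$.
The rate of localization is set by a function $q$ such that, for an integer
$N\ge1$,
\begin{equation}\label{Aq}
\begin{gathered}
 q\in C^{N+1}([0,\infty)),\qquad q(0)=\dots=q^{(N-1)}(0)=0<q^{(N)}(0),\\
 0<q(r)\le r\quad\text{and}\quad 0\le q'(r)\le1\qquad\text{for } r>0.
\end{gathered}\tag{A$_q$}
\end{equation}
It is composed with a generalized distance $\lambda$ satisfying
\begin{equation}\label{Al}
 \kappa_0^{-1}d_{\pO}\le\lambda\le\kappa_0\,d_{\pO},\qquad
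 |\lambda(x)-\lambda(y)|\le\kappa_1|x-y|\qquad\text{on }\overline\Omega .
 \tag{A$_\lambda$}
\end{equation}
A vector $e$ is \emph{inward} at $\xi\in\pO$ if $\nu(\xi)\cdot e<0$. For
$\sigma$-a.e.\ $\xi$ the boundary has a tangent plane at $\xi$, and then
$\xi+re\in\Omega$ for inward $e$ and small $r>0$. We assume that, for
$\sigma$-a.e.\ $\xi$,
\begin{equation}\label{An}
 \lim_{r\downarrow0}\frac{\lambda(\xi+re)}{r}=-\nu(\xi)\cdot e
 \qquad\text{for every inward } e. \tag{A$_{\lambda,nor}$}
\end{equation}
Finally we fix $\delta$ with
\begin{equation}\label{Ad}
 0<\delta<\frac1{3\max\{1,\kappa_1\}},\tag{A$_\delta$}
\end{equation}
and set
\[
 \eta=q(\lambda),\qquad h=\delta\eta,\qquad h_0=\delta q(d_{\pO}),\qquad
 a=\delta q'(0).
\]
The horizon $h$ is denoted by $\eta_\delta$ in \cite{SD2}. Note that
$0\le a<\frac13$, and that $a>0$ exactly when $N=1$.

The space $\W=\W^{\beta,p}[\delta;q](\Omega)$ consists of those
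$v\in L^p(\Omega)$ for which
\[
 [v]_\W^p=C_{d,\beta,p}\int_\Omega\int_{B(x,h_0(x))}
 \frac{|v(y)-v(x)|^p}{|x-y|^\beta\,h_0(x)^{d+p-\beta}}\dd y\dd x
\]
is finite, where $C_{d,\beta,p}>0$ is a normalizing constant. Its norm is given
by $\|v\|_\W^p=\|v\|_{L^p}^p+[v]_\W^p$. As in \cite{SD2}, boundary values are
understood as follows: $C^1(\overline\Omega)$ is dense in $\W$, and
$v\mapsto v|_{\pO}$ extends to a bounded operator $T:\W\to W^{1-1/p,p}(\pO)$
\cite[Theorems~1.2 and~1.3]{SD1}. This definition of $T$ is all that we take
from the nonlocal theory.

\subsection{The nonlocal operator}

Assume that
\begin{equation}\label{Ar}
\begin{gathered}
 \rho\in L^\infty(\R)\text{ is even, nonnegative and supported in }[-1,1],\\
 \Phi_p\in C^2(\R)\text{ is even}.
\end{gathered}\tag{A$_{\rho,\Phi}$}
\end{equation}
Define the kernel and the form
\begin{gather*}
 \gamma(x,y)=\frac{\rho\big(|y-x|/h(x)\big)}{h(x)^{d+p-\beta}\,|x-y|^{\beta-p+1}},\\
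 \cB_{p,\delta}(u,v)=\int_\Omega\int_\Omega\gamma(x,y)\,
 \Phi_p'\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\big(v(x)-v(y)\big)\dd y\dd x .
\end{gather*}
For $\eps>0$, let $\gamma^\eps$ be obtained from $\gamma$ by replacing
$\rho(s)$ with $\one_{\{\eps\le|s|<1\}}\rho(s)$. The truncated operator is
\[
 \cL^\eps_{p,\delta}u(x)=\one_{\{\eta(x)>\eps\}}\int_\Omega
 \big(\gamma^\eps(x,y)+\gamma^\eps(y,x)\big)\,
 \Phi_p'\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\dd y .
\]
We write $\omega=z/|z|$ and
\[
 \mathrm{d}\mu(z)=\rho(|z|)\,|z|^{p-\beta}\dd z .
\]
Since $\beta<d+p$, this is a finite even measure on $B(0,1)$.

\begin{theorem}[Nonlocal Green's identity]\label{thm:main}
Assume \eqref{Aq}, \eqref{Al}, \eqref{An}, \eqref{Ad} and \eqref{Ar}, and let
$u\in C^2(\overline\Omega)$. Then $\|\cL^\eps_{p,\delta}u\|_{\W^*}$ is bounded
independently of small $\eps>0$, and for every $v\in\W$
\begin{equation}\label{eq:green}
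 \lim_{\eps\to0}\int_\Omega\cL^\eps_{p,\delta}u\;v\dd x
 =\cB_{p,\delta}(u,v)-\int_{\pO}BF^N_{p,\delta}(\nabla u,\nu)\,Tv\dd\sigma ,
\end{equation}
where
\begin{align*}
 BF^N_{p,\delta}(b,\nu)&=\int(\omega\cdot\nu)\,\Phi_p'(b\cdot\omega)\dd\mu(z)
 \qquad\text{for }N>1,\\
 BF^1_{p,\delta}(b,\nu)&=\int\frac1{2a|z|}
 \ln\Big(\frac{1+a\,\nu\cdot z}{1-a\,\nu\cdot z}\Big)\,
 \Phi_p'(b\cdot\omega)\dd\mu(z).
\end{align*}
In particular, $\cL^\eps_{p,\delta}u$ converges in the weak-$*$ topology of
$\W^*$.
\end{theorem}

The proof is in Section~\ref{sec:proof}. Our assumptions follow from those of
\cite[Theorem~1.1]{SD2}. That theorem has the same conclusion for
$\one_{\Omega\setminus\widetilde U_\eps}\cL^\eps_{p,\delta}u$, with some open
sets $\widetilde U_\eps$ that depend only on $\Omega$ and whose measure tends
to zero. Theorem~\ref{thm:main} yields it with $\widetilde U_\eps=\emptyset$.
The boundary collars used in \cite{SD2} can be removed as well; see
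Remark~\ref{rem:collar}.

\subsection{The method and earlier work}

The proof in \cite[Section~4]{SD2} computes the limit of the interaction
between a boundary collar and its complement. The region of integration moves
with $\eps$, and the computation splits into four cases: $\gamma(x,y)$ or
$\gamma(y,x)$, and $N=1$ or $N>1$. We know of no other proof in this
generality.

We do not estimate that interaction. For fixed $z$, the segments, or
\emph{bonds}, from $x$ to $x+h(x)z$ carry a bounded flux $S_z$, and the
operator is the $\mu$-average of $-\dv S_z$. Both halves of the kernel are
contained in this one field. Its boundary value is the classical flux in the
direction $\omega$ multiplied by
\begin{equation}\label{eq:Lambda}
 \Lambda(m):=\int_0^{1/(1-m)}\frac{\mathrm{d}\tau}{1+m\tau}
 =-\frac{\ln(1-m)}{m},\qquad\Lambda(0)=1,
\end{equation}
evaluated at $m=a\,\nu\cdot z$. This accounts for both formulas in
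Theorem~\ref{thm:main}. All bounds are uniform in $z$, so the singularity of
the kernel on the diagonal needs no separate treatment.

Summing the bonds through a point to obtain a local flux is an idea of Irving
and Kirkwood \cite{IK} and Noll \cite{Noll}. Lehoucq and Silling \cite{LS}
brought it into peridynamics, and variable horizons in that setting are studied
in \cite{SLS}. Lemma~\ref{lem:gauss} is a variant of the Gauss--Green formulas
for divergence-measure fields in \cite{CCT,CDIN}; we prove it directly because
our divergence need not be integrable up to $\pO$. The change of variables in
Lemma~\ref{lem:h} and the convolution in Lemma~\ref{lem:split} come from
\cite{SD1}, and the latter goes back to Burenkov \cite{Bur}. We include their
short proofs. Standard facts on Lipschitz maps and $W^{1,1}$ functions are used
freely \cite{EG}.

Section~\ref{sec:prelim} collects the elementary estimates, and
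Section~\ref{sec:green} proves the identity. Constants $C$ may depend on $u$
and on the data fixed above, but not on $z$, $t$, $\eps$ or the test functions.
Norms are taken over $\Omega$.

\section{Properties of the localization function and the function space}
\label{sec:prelim}

\subsection{Spatial variations of the horizon}

We extend $h$ by zero outside $\Omega$.

\begin{lemma}\label{lem:h}
The following hold.
\begin{enumerate}
\item[i)] $h$ is $\frac13$-Lipschitz on $\R^d$, and
 $h\le\frac13\min\{\lambda,d_{\pO}\}$ in $\Omega$. If $x\in\Omega$ and
 $|y-x|\le h(x)$, then $h(y)/h(x)$ and $\lambda(y)/\lambda(x)$ lie in
 $[\frac23,\frac43]$.
\item[ii)] $C^{-1}h_0\le h\le Ch_0$ and
 $|\nabla h|\le\delta\kappa_1q'(\lambda)\le Ch/\lambda$ a.e.\ in $\Omega$.
\item[iii)] For $|z|<1$, the map $\zeta_z(x)=x+h(x)z$ is a bi-Lipschitz
 bijection of $\Omega$, with Jacobian
 $J_z=1+z\cdot\nabla h\in[\frac23,\frac43]$.
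\end{enumerate}
\end{lemma}

\begin{proof}
The function $h$ has Lipschitz constant $\delta\kappa_1<\frac13$, vanishes on
$\pO$, and satisfies $h\le\delta\lambda$. This gives i). By Taylor's formula
and \eqref{Aq}, $C^{-1}r^N\le q(r)\le Cr^N$ and $q'(r)\le Cr^{N-1}$ on bounded
intervals, which gives ii). Finally, $\zeta_z$ differs from the identity by a
contraction, so it is a bi-Lipschitz bijection of $\R^d$. It fixes each point
outside $\Omega$, and iii) follows.
\end{proof}

\subsection{A splitting of the test functions}

\begin{lemma}\label{lem:split}
Every $v\in\W$ can be written as $v=v_1+v_0$, where
\[
 \|v_1\|_{W^{1,1}}+\|v_0/h\|_{L^1}\le C\|v\|_\W
\]
and $Tv$ is the Sobolev trace of $v_1$.
\end{lemma}

\begin{proof}
Let $\psi\in C_c^\infty(B(0,1))$ have integral one. For $0<r<d_{\pO}(x)$ put
$\bar v(x,r)=r^{-d}\int\psi((x-y)/r)\,v(y)\dd y$. This function is smooth in
$(x,r)$, and the averaging preserves constants. Hence for every $c\in\R$
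\[
 |\bar v(x,r)-c|+r|\nabla_{x,r}\bar v(x,r)|
 \le Cr^{-d}\int_{B(x,r)}|v(y)-c|\dd y .
\]
Set $v_1(x)=\bar v(x,h_0(x))$ and $v_0=v-v_1$. Since $h_0$ is Lipschitz, $v_1$
is locally Lipschitz, and the choice $c=v(x)$ gives, for a.e.\ $x$,
\[
 \frac{|v_0(x)|}{h_0(x)}+|\nabla v_1(x)|
 \le\frac{C}{h_0(x)^{d+1}}\int_{B(x,h_0(x))}|v(y)-v(x)|\dd y .
\]
By Jensen's inequality and $\beta\ge0$, the right side has $L^p$ norm at most
$C[v]_\W$. With Lemma~\ref{lem:h} ii), this proves the estimate.

If $v\in C^1(\overline\Omega)$, then $|v_0|\le Ch_0$, so $v_1$ is continuous on
$\overline\Omega$ and equals $v$ on $\pO$. Thus the bounded linear maps
$v\mapsto Tv$ and $v\mapsto\operatorname{tr}v_1$ from $\W$ to $L^1(\pO)$ agree
on a dense set, and therefore coincide.
\end{proof}

\section{Nonlocal Green's identity}\label{sec:green}

\subsection{Local boundary computations}

We say that a Borel function $g$ on $\Omega$ has \emph{boundary value} $g^*$
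if, for $\sigma$-a.e.\ $\xi$, we have $g(\xi+re)\to g^*(\xi)$ as
$r\downarrow0$ for every inward $e$.

\begin{lemma}\label{lem:layer}
If $g$ is bounded and has boundary value $g^*$, and if $w\in W^{1,1}(\Omega)$,
then
\[
 \lim_{t\to0}\frac1t\int_{\{\lambda\le t\}}g\dd x=\int_{\pO}g^*\dd\sigma,
 \qquad
 \frac1t\int_{\{\lambda\le t\}}|w|\dd x\le C\|w\|_{W^{1,1}}
 \quad\text{for small }t>0.
\]
\end{lemma}

\begin{proof}
By a smooth partition of unity near $\pO$, we may assume that $g$ and $w$
vanish outside a compact subset of a cylinder in which
$\Omega=\{x_d>\varphi(x')\}$, with $\varphi$ Lipschitz. On this subset
$x_d-\varphi(x')\le C\lambda(x)$. Substituting $x=\xi+tse_d$, where
$\xi=(x',\varphi(x'))$, we get
\begin{equation}\label{eq:chart}
 \frac1t\int_{\{\lambda\le t\}}g\dd x
 =\int_0^\infty\!\!\int g(\xi+tse_d)\,
 \one_{\{\lambda(\xi+tse_d)\le t\}}\dd x'\dd s,
\end{equation}
and the integrand vanishes for $s>C$. By \eqref{An},
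\begin{equation}\label{eq:slope}
 \frac{\lambda(\xi+tse_d)}{t}\longrightarrow
 \frac{s}{\sqrt{1+|\nabla\varphi(x')|^2}}\qquad\text{for a.e. }x'.
\end{equation}
By dominated convergence, \eqref{eq:chart} tends to
$\int g^*(\xi)\sqrt{1+|\nabla\varphi|^2}\dd x'=\int_{\pO}g^*\dd\sigma$. For the
inequality, use \eqref{eq:chart} with $g=|w|$, together with
$\int|w(\xi+tse_d)|\dd x'\le\|\partial_dw\|_{L^1}$.
\end{proof}

\begin{lemma}\label{lem:gauss}
Let $S$ be a vector field on $\Omega$ with boundary value $S^*$, and let
$f=-\dv S$ in the sense of distributions. Suppose that $|S|\le M$ and
$|f|\le M/\lambda$. Then, for $w\in W^{1,1}(\Omega)$ and small $t>0$,
\begin{gather}
 \Big|\int_{\{\lambda>t\}}fw\dd x\Big|\le CM\|w\|_{W^{1,1}},\label{eq:gbound}\\
 \lim_{t\to0}\int_{\{\lambda>t\}}fw\dd x
 =\int_\Omega S\cdot\nabla w\dd x-\int_{\pO}w\,S^*\cdot\nu\dd\sigma .
 \label{eq:glimit}
\end{gather}
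\end{lemma}

\begin{proof}
For $\theta\in(0,1]$ let $\chi=\min\{1,(\lambda-t)_+/(\theta t)\}$ and
$A=\{t<\lambda\le(1+\theta)t\}$, so that
$|\nabla\chi|\le\kappa_1\one_A/(\theta t)$. The function $\chi w$ has compact
support in $\Omega$. Testing $f=-\dv S$ with it gives
\begin{equation}\label{eq:cut}
 \int_{\{\lambda>t\}}fw\dd x=\int_\Omega\chi\,S\cdot\nabla w\dd x
 +\int_Aw\,S\cdot\nabla\chi\dd x+\int_A(1-\chi)fw\dd x .
\end{equation}
With $\theta=1$, this and Lemma~\ref{lem:layer} prove \eqref{eq:gbound}.

By \eqref{eq:gbound} and density, it suffices to prove \eqref{eq:glimit} for
$w\in C^1(\overline\Omega)$. For any $Y\in C^1(\overline\Omega;\R^d)$ we have
$\int_AY\cdot\nabla\chi\dd x=-\int_\Omega\chi\dv Y\dd x$, so \eqref{eq:cut}
yields
\[
 \Big|\int_{\{\lambda>t\}}fw\dd x
 -\int_\Omega\chi\,(S\cdot\nabla w-\dv Y)\dd x\Big|
 \le\frac{\kappa_1}{\theta t}\int_A|wS-Y|\dd x+\frac Mt\int_A|w|\dd x .
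\]
Let $t\to0$. By the divergence theorem, the second integral on the left tends
to $\int_\Omega S\cdot\nabla w\dd x-\int_{\pO}Y\cdot\nu\dd\sigma$. By
Lemma~\ref{lem:layer}, applied at the levels $t$ and $(1+\theta)t$, the right
side tends to
\[
 \kappa_1\int_{\pO}|wS^*-Y|\dd\sigma+\theta M\int_{\pO}|w|\dd\sigma .
\]
Now let $\theta\to0$, and let $Y\to wS^*$ in $L^1(\pO)$.
\end{proof}

\subsection{The flux carried by the bonds}

Fix $u\in C^2(\overline\Omega)$. For $0<|z|<1$ and $x\in\Omega$ define
\[
 D_zw(x)=\frac{w(x+h(x)z)-w(x)}{h(x)|z|},\qquad F_z=\Phi_p'(D_zu).
\]
Since $D_zu(x)=\int_0^1\omega\cdot\nabla u(x+sh(x)z)\dd s$, the function $F_z$
is locally Lipschitz, and
\begin{equation}\label{eq:F}
 |F_z|+|\nabla F_z|\le C,\qquad
 F_z(x)\to\Phi_p'(\nabla u(\xi)\cdot\omega)\quad\text{as }x\to\xi\in\pO .
\end{equation}
In the next lemma we evaluate $\int_\Omega F_zD_zw\dd x$ in two ways.

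\begin{lemma}\label{lem:flux}
For each $0<|z|<1$ there are a function $f_z$ and a vector field $S_z$ on
$\Omega$, with $|f_z|\le C/\lambda$ and $|S_z|\le C$, such that the following
hold.
\begin{enumerate}
\item[i)] If $w/h\in L^1(\Omega)$, then
 $\|D_zw\|_{L^1}\le3|z|^{-1}\|w/h\|_{L^1}$ and
 $\int_\Omega F_zD_zw\dd x=\int_\Omega f_zw\dd x$.
\item[ii)] If $w\in W^{1,1}(\Omega)$, then
 $\|D_zw\|_{L^1}\le3\|\nabla w\|_{L^1}$ and
 $\int_\Omega F_zD_zw\dd x=\int_\Omega S_z\cdot\nabla w\dd x$.
\item[iii)] $S_z$ has boundary value
 $S_z^*=\Lambda(a\,\nu\cdot z)\,\Phi_p'(\nabla u\cdot\omega)\,\omega$.
\end{enumerate}
In particular, $f_z=-\dv S_z$ in the sense of distributions.
\end{lemma}

\begin{proof}
Put $g=F_z/h$ in $\Omega$ and $g=0$ elsewhere.

i) By Lemma~\ref{lem:h}, $\|(w\circ\zeta_z)/h\|_{L^1}\le2\|w/h\|_{L^1}$, which
gives the inequality. Changing variables in the term that contains
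$w\circ\zeta_z$ gives the identity, with
\[
 f_z(\zeta_z(x))=\frac1{|z|}\Big(\frac{g(x)}{J_z(x)}-g(\zeta_z(x))\Big).
\]
By \eqref{eq:F} and Lemma~\ref{lem:h} ii), we have $|g|\le C/h$,
$|\nabla g|\le C/(h\lambda)$ and $|J_z-1|\le C|z|h/\lambda$. As $h$ and
$\lambda$ vary by bounded factors on $B(x,h(x))$, it follows that
\[
 \Big|\frac{g(x)}{J_z(x)}-g(x)\Big|+|g(x)-g(\zeta_z(x))|
 \le\frac{C|z|}{\lambda(x)} .
\]
Hence $|f_z|\le C/\lambda$.

ii) For a.e.\ $x$,
\begin{equation}\label{eq:ftc}
 D_zw(x)=\frac1{h(x)}\int_0^{h(x)}\omega\cdot\nabla w(x+sz)\dd s .
\end{equation}
Fubini's theorem and the translation $y=x+sz$ give the identity, with
\[
 S_z(y)=\omega\int_0^\infty g(y-sz)\,\one_{\{s<h(y-sz)\}}\dd s .
\]
To justify this and to bound $S_z$, substitute $s=\tau h(y)$ and write
$H_y(\tau)=h(y-\tau h(y)z)/h(y)$. Since $|H_y(\tau)-1|\le\tau/3$, the
inequality $\tau<H_y(\tau)$ forces $\tau<\frac32$, and $H_y\ge\frac12$ on
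$[0,\frac32]$. Thus
\begin{equation}\label{eq:S}
 S_z(y)=\omega\int_0^{3/2}\frac{F_z(y-\tau h(y)z)}{H_y(\tau)}\,
 \one_{\{\tau<H_y(\tau)\}}\dd\tau ,\qquad|S_z|\le3\sup|F_z| .
\end{equation}
The same computation with $1$ in place of $F_z$ and $|\nabla w|$ in place of
$\omega\cdot\nabla w$ shows that the integrals converge absolutely, and that
$\|D_zw\|_{L^1}\le3\|\nabla w\|_{L^1}$.

iii) Let $\xi$ be a point at which \eqref{An} holds, and let $e$ be inward.
Put $y=\xi+re$ and $m=a\,\nu(\xi)\cdot z\in(-\frac13,\frac13)$. We claim that
\begin{equation}\label{eq:H}
 H_y(\tau)\to1+m\tau\qquad\text{as }r\downarrow0,\quad
 \text{for }0\le\tau\le\tfrac32 .
\end{equation}
If $a=0$, this holds because $|\nabla h|\le\delta\kappa_1q'(\lambda)$ tends to
zero uniformly at $\pO$. If $a>0$, then \eqref{An} and the Lipschitz
continuity of $h$ give $h(\xi+re_r)/r\to-a\,\nu\cdot e'$ whenever $e_r$ tends
to an inward vector $e'$. Taking $e_r=e$, we find
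$h(y)/r\to c:=-a\,\nu\cdot e>0$. Next take $e_r=e-\tau(h(y)/r)z$. Its limit
$e'=e-\tau cz$ satisfies $-a\,\nu\cdot e'=c(1+m\tau)>0$, so it is inward. The
quotient of the two limits is \eqref{eq:H}.

The inequality $\tau<1+m\tau$ means $\tau<1/(1-m)$, and $1/(1-m)<\frac32$. So
\eqref{eq:F}, \eqref{eq:H} and dominated convergence in \eqref{eq:S} give
iii), with $\Lambda$ as in \eqref{eq:Lambda}.

The last assertion follows from i) and ii) with $w\in C_c^\infty(\Omega)$.
\end{proof}

\subsection{Proof of the nonlocal Green's identity}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $v\in\W$, and write $v=v_1+v_0$ as in Lemma~\ref{lem:split}. Since
$\Phi_p'$ is odd, the substitution $y=x+h(x)z$ gives
\begin{equation}\label{eq:B}
 \cB_{p,\delta}(u,v)=\int\!\!\int_\Omega F_z\,D_zv\dd x\dd\mu(z).
\end{equation}
This integral converges absolutely. Indeed, choose $c>0$ with $ch\le h_0$. The
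integral of $|D_zv|^p$ over $\Omega\times\{|z|<c\}$ is at most $C[v]_\W^p$, by
the same substitution. For $|z|\ge c$, Lemma~\ref{lem:flux} i) and ii) give
$\|D_zv\|_{L^1}\le C\|v\|_\W$.

The function $q$ is nondecreasing, and strictly increasing near zero. So for
small $\eps$ we have $\{\eta>\eps\}=\{\lambda>t\}$, where
$t=q^{-1}(\eps)\to0$ as $\eps\to0$. By Lemma~\ref{lem:h} i), the kernel
$\gamma^\eps(x,y)+\gamma^\eps(y,x)$ is bounded on
$\{\lambda>t\}\times\Omega$. We may therefore exchange $x$ and $y$ in the term
containing $\gamma^\eps(y,x)$. Substituting as in \eqref{eq:B} and using
Lemma~\ref{lem:flux} i), we obtain
\begin{equation}\label{eq:average}
\begin{gathered}
 \int_\Omega\cL^\eps_{p,\delta}u\;v\dd x=\int_{\{|z|\ge\eps\}}I_t(z)\dd\mu(z),\\
 I_t(z):=\int_\Omega F_z\,D_z\big(\one_{\{\lambda>t\}}v\big)\dd x
 =\int_{\{\lambda>t\}}f_z\,v\dd x .
\end{gathered}
\end{equation}

We apply Lemma~\ref{lem:gauss} to $S_z$ and $v_1$. For $v_0$ we use
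$|f_zv_0|\le C|v_0|/h\in L^1(\Omega)$. This gives
\[
 |I_t(z)|\le C\big(\|v_1\|_{W^{1,1}}+\|v_0/h\|_{L^1}\big)\le C\|v\|_\W ,
\]
uniformly in $z$ and in small $t$. Since $\mu$ is finite, the bound in $\W^*$
follows. It also gives, for each $z$,
\begin{align*}
 \lim_{t\to0}I_t(z)
 &=\int_\Omega S_z\cdot\nabla v_1\dd x+\int_\Omega f_zv_0\dd x
   -\int_{\pO}S_z^*\cdot\nu\;Tv\dd\sigma\\
 &=\int_\Omega F_z\,D_zv\dd x-\int_{\pO}S_z^*\cdot\nu\;Tv\dd\sigma ,
\end{align*}
where the second line is Lemma~\ref{lem:flux} i) and ii). By dominated
convergence in \eqref{eq:average}, and by \eqref{eq:B}, we arrive at
\eqref{eq:green} with the boundary flux
\[
 \int S_z^*\cdot\nu\dd\mu(z)
 =\int\Lambda(a\,\nu\cdot z)\,(\omega\cdot\nu)\,
 \Phi_p'(\nabla u\cdot\omega)\dd\mu(z).
\]
If $N>1$, then $a=0$ and this is $BF^N_{p,\delta}(\nabla u,\nu)$. If $N=1$,
note that $\mu$ and $(\omega\cdot\nu)\Phi_p'(\nabla u\cdot\omega)$ are even in
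$z$. So $\Lambda(m)$ may be replaced by its even part
$\frac1{2m}\ln\frac{1+m}{1-m}$, and the result is
$BF^1_{p,\delta}(\nabla u,\nu)$.
\end{proof}

\begin{remark}\label{rem:collar}
The sets $\widetilde U_\eps$ constructed in \cite{SD2} are finite unions of
collars $\{0<x_d-\varphi(x')<\eps\}$ in fixed boundary charts. Removing them
affects neither the bound nor the limit, although this is not needed above. To
see it, let $V=\widetilde U_\eps\cap\{\lambda>t\}$. Since $\eps=q(t)\le t$, we
have $V\subset\{t<\lambda\le\kappa_0t\}$, and each collar lies in $\{s<1\}$ in
the coordinates of \eqref{eq:chart}. There the limit in \eqref{eq:slope} is
less than one, so $|V|=o(t)$. Formula \eqref{eq:average} also holds for
$\one_Vv$, and gives
\[
 \Big|\int_{\widetilde U_\eps}\cL^\eps_{p,\delta}u\;v\dd x\Big|
 \le\frac Ct\int_V|v_1|\dd x+C\int_V\frac{|v_0|}h\dd x\le C\|v\|_\W .
\]
The term with $v_0$ tends to zero because $|V|\to0$. The term with $v_1$ tends
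to zero if $v_1$ is bounded, and hence for every $v_1\in W^{1,1}(\Omega)$ by
density and Lemma~\ref{lem:layer}.
\end{remark}

\section{Conclusion}

We have derived the nonlocal Green's identity of \cite{SD2} from the divergence
theorem, applied to one family of bonds at a time. The rate of localization
enters the boundary flux only through the slope $a$ of the horizon at $\pO$,
and the logarithm for $N=1$ is the integral \eqref{eq:Lambda}. The argument
uses no derivative of $\lambda$ beyond the first, and no convexity or growth
condition on $\Phi_p$.

\end{document}
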